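\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Prob}{\mathbb{P}}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\W}{\mathbf{W}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{Combining p-values with maximal power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We study the largest power attainable by a method of combining p-values that is valid under arbitrary dependence.
  Against any alternative, some weighted Bonferroni method has at least half the power of any such method,
  and the constant $1/2$ is sharp.
  For independent alternatives we prove a Neyman--Pearson lemma:
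  a weighted Bonferroni method whose thresholds are cut at a common hazard rate $\kappa$
  is exactly most powerful at level $\epsilon$ if $\kappa\le1/\epsilon$,
  and in particular if its power is at most $1-1/e$.
  Under shared-frailty dependence with a decreasing frailty density, the same holds at every power.
  Both conditions are sharp.
  For alternatives of these kinds with decreasing hazard rates,
  the ordinary Bonferroni method is uniformly most powerful among symmetric methods.
  When independent p-values carry much more evidence, averaging takes over:
  a mean of truncated log-likelihood ratios attains the optimal exponent of the type II error.
  All these bounds hold for a finite number of p-values.
\end{abstract}

\section{Introduction}

Consider $K\ge2$ p-values $p_1,\dots,p_K$ for one null hypothesis,
with nothing known about their joint distribution under that hypothesis.
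Many rules turn them into a single valid p-value.
Which rule is the most powerful?

The oldest candidates are the Bonferroni method $K\min_k p_k$ and its weighted version
\begin{equation}\label{eq:B}
  B_{\w}(p_1,\dots,p_K):=\min_k\frac{p_k}{w_k},
\end{equation}
where the nonnegative weights sum to 1.
R\"uger \cite{Ruger} introduced the scaled order statistics
\begin{equation}\label{eq:R}
  \frac Kk\,p_{(k)},
\end{equation}
Hommel \cite{Hommel} showed how to use all of them at once,
and R\"uschendorf \cite{Ruschendorf} proved that twice the arithmetic mean is valid.
Vovk and Wang \cite{VW} calibrated the whole family of generalized means.
Vovk, Wang and Wang \cite{VWW} then improved many of these rules and constructed a large class of admissible ones.
Validity and admissibility therefore leave a very wide choice.

Much less is known about power.
In \cite{VW} the generalized means are compared by their rates of growth as $K\to\infty$,
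and efficiency, the choice of a method, and the choice of weights are left as open directions.
Later comparisons also concern particular families;
see \cite{CLTW}, and \cite{GJW}, where heavy-tailed combinations are found to be equivalent to the Bonferroni method
for asymptotically independent statistics as the level tends to 0.
Optimal thresholds within the Bonferroni family go back to Spj{\o}tvoll \cite{Spjotvoll}.
Simes's function bounds all symmetric rules \cite[Theorem~3.1]{VWW}, but it is not itself valid.
We know of no earlier result identifying a most powerful rule among all valid ones
for a broad class of alternatives.

This paper gives such results; they are summarized in Table~\ref{tab:main}.
Section~\ref{sec:arbitrary} shows that no valid rule can more than double the power of the best weighted Bonferroni method,
whatever the alternative.
Section~\ref{sec:exact} shows that often no gain at all is possible.
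This is so for independent p-values up to power $1-1/e$,
and, perhaps unexpectedly, at every power for a class of strongly dependent p-values.
Section~\ref{sec:averaging} treats the regime in which averaging is needed and identifies the right average.
Section~\ref{sec:choice} finds the limiting power envelope in the Gaussian model used for the simulations in \cite{VW},
and Section~\ref{sec:conclusion} states what remains open.

The exact results rest on small-deviation inequalities of the kind conjectured by Samuels \cite{Samuels} and Feige \cite{Feige}
and proved in 2026.
Theorem~\ref{thm:UMP}(b), its application in Proposition~\ref{prop:Gauss}(a), and the lower bound in Theorem~\ref{thm:exponent}
quote those recent results.
The other theorems do not depend on them.
All proofs are in Appendix~\ref{app:proofs}.

\begin{table}[htbp]
\caption{The main results (the precise assumptions are in the statements)}
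\label{tab:main}
\centering\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|l|l|l}
  \hline
  alternative & method & guarantee & claimed in\\
  \hline
  arbitrary & weighted Bonferroni & half the optimal power & Thm.~\ref{thm:half}\\
  independent, power $\le1-1/e$ & weighted Bonferroni & exactly optimal & Thms.~\ref{thm:NP}, \ref{thm:UMP}\\
  frailty, decreasing density & weighted Bonferroni & exactly optimal & Thms.~\ref{thm:NP}, \ref{thm:UMP}\\
  independent, high power & truncated average & optimal exponent & Thm.~\ref{thm:exponent}\\
  \hline
\end{tabular}
\end{table}

\subsection*{Some terminology}

The words \emph{increasing} and \emph{decreasing} are used in the weak sense.
We write $\p=(p_1,\dots,p_K)$ and let $\Delta_K$ be the set of weight vectors.
In \eqref{eq:B}, $0/0:=0$ and $p/0:=\infty$ for $p>0$,
so that $B_{\w}(\p)\le\epsilon$ if and only if $p_k\le w_k\epsilon$ for some $k$.

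\section{Merging functions and their power}
\label{sec:merging}

A \emph{p-variable} is a random variable $P$ with $\Prob(P\le t)\le t$ for all $t\in(0,1)$.
Following \cite{VW}, we call an increasing Borel function $F:[0,1]^K\to[0,\infty)$ a \emph{merging function}
if it maps any $K$ p-variables, however dependent, to a p-variable.
It is \emph{symmetric} if it is invariant under permutations of its arguments.

Fix a level $\epsilon\in(0,1)$.
An \emph{alternative} is a probability distribution for $\p$,
and the \emph{power} of $F$ against it is $\Prob(F(\p)\le\epsilon)$.
We denote by $G_k$ the distribution function of $p_k$ under the alternative.
Assumptions about dependence in this paper always concern the alternative;
validity is always required under arbitrary dependence.

Our starting point is the following consequence of the duality theorem for marginal problems.
It is essentially contained in the proof of \cite[Theorem~5.1]{VWW}.

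\begin{lemma}\label{lem:dual}
  For every merging function $F$ there are decreasing functions $g_1,\dots,g_K:[0,\infty)\to[0,1]$,
  vanishing on $(\epsilon,\infty)$, and $\w\in\Delta_K$ such that
  \begin{equation}\label{eq:dual}
    \int_0^\epsilon g_k(t)\dd t=w_k\epsilon
    \quad\text{for all $k$},
    \qquad
    F(\p)\le\epsilon\ \Longrightarrow\ \sum_{k=1}^K g_k(p_k)\ge1.
  \end{equation}
  If $F$ is symmetric, we can take $g_1=\dots=g_K$.
  Conversely, for any such functions there is a merging function that is at most $\epsilon$
  whenever $\sum_k g_k(p_k)\ge1$.
\end{lemma}

The weighted Bonferroni method corresponds to the indicator functions of the intervals $[0,w_k\epsilon]$.
Maximizing the power means maximizing $\Prob(\sum_k g_k(p_k)\ge1)$ over all $g_1,\dots,g_K$.
This objective is not concave, and the classical Neyman--Pearson argument does not apply to it.

\section{Arbitrary alternatives}
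\label{sec:arbitrary}

Every merging function can be imitated, half of the time, by the Bonferroni method with random weights.

\begin{theorem}\label{thm:half}
  For every merging function $F$ there is a random element $\W$ of $\Delta_K$ such that,
  for every fixed $\p$ with $F(\p)\le\epsilon$,
  \begin{equation}\label{eq:half}
    \Prob(B_{\W}(\p)\le\epsilon)\ge\frac12.
  \end{equation}
  Consequently, for every alternative and every $n\in\{1,2,\dots\}$ there is $\w\in\Delta_K$ with
  \begin{equation}\label{eq:half-power}
    \Prob(B_{\w}(\p)\le n\epsilon)\ge(1-2^{-n})\Prob(F(\p)\le\epsilon).
  \end{equation}
  For $n=1$ the factor $1/2$ cannot be replaced by a larger constant independent of $K$,
  even for symmetric $F$ and IID alternatives.
\end{theorem}

Theorem~\ref{thm:half} is a rounding result for a budgeted covering problem (cf.\ \cite{KMN}).
Standard independent rounding would give $1-1/e$ in \eqref{eq:half}, but with weights that sum to 1 only on average.
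The difficulty is to meet the budget exactly, which is what allows us to pass to non-random weights.

\begin{remark}
  Suppose $F$ extends to an increasing, positively homogeneous function on $[0,\infty)^K$,
  as all scaled means and order statistics do.
  Rescaling $\p$ in \eqref{eq:half} shows that $F(\p)$ is at least the lower median of $B_{\W}(\p)$ for every $\p$.
  By Markov's inequality, twice that median is a merging function for any distribution of $\W$.
  Thus, at the cost of a factor of 2 in the combined p-value,
  every such $F$ can be replaced by a median of weighted Bonferroni p-values.
\end{remark}

\section{Exact optimality of the Bonferroni method}
\label{sec:exact}

In this section we consider \emph{shared-frailty} alternatives \cite{Clayton,Oakes}.
There is a positive random variable $Z$, the \emph{frailty}, given which the p-values are independent with
\begin{equation}\label{eq:frailty}
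  \Prob(p_k>t\mid Z)=\exp(-Z\Lambda_k(t)),
  \qquad t\in[0,\epsilon].
\end{equation}
The \emph{cumulative hazards} $\Lambda_k:[0,\epsilon]\to[0,\infty)$ are increasing and right-continuous.
The \emph{independent case} is $Z\equiv1$, with $\Lambda_k=-\ln(1-G_k)$;
it includes every independent alternative with $G_k(\epsilon)<1$ for all $k$.
If $Z$ has a gamma distribution with shape $\alpha$,
the p-values have a Clayton survival copula with Kendall's tau $1/(1+2\alpha)$.

We state the probabilistic tool in Subsection~\ref{subsec:Poisson} and the optimality theorems in Subsection~\ref{subsec:main}.

\subsection{Compound Poisson sums and small deviations}
\label{subsec:Poisson}

\begin{lemma}\label{lem:Poisson}
  Let $(S_\lambda)_{\lambda\ge0}$ be a compound Poisson process with bounded nonnegative jumps and $\E S_\lambda=\lambda$.
  \begin{itemize}
  \item[(a)] $\Prob(S_\lambda<1)\ge e^{-\lambda}$ for all $\lambda\in[0,1]$.
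  \item[(b)] For every decreasing integrable $\phi:(0,\infty)\to[0,\infty)$,
    \[
      \int_0^\infty\phi(\lambda)\Prob(S_\lambda<1)\dd\lambda\ge\int_0^\infty\phi(\lambda)e^{-\lambda}\dd\lambda.
    \]
  \end{itemize}
\end{lemma}

\begin{remark}
  Neither inequality is claimed to be new, although we give short direct proofs.
  Part (b) reflects the ageing properties of first-passage times known in reliability theory \cite{EMP}.
  Part (a) is the Poisson limit of the sharp form of Feige's conjecture.
  That form was proved by Fu et al.\ \cite{Fu}, building on Vlassis and Thomas \cite{VT}.
  Ling \cite{Ling} then proved Samuels's conjecture, Han and Nie \cite{HN} refined it,
  and Chi, Sun and Wang \cite{CSW} solved the IID problem.
  The conditional mean that drives our proof of (a) is also the key quantity in \cite{Ling,HN}.
  Passing from a fractional cover, such as \eqref{eq:dual}, to an inequality of this kind
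  is an idea from the theory of hypergraph matchings \cite{AFHRRS}.
\end{remark}

\subsection{Main results}
\label{subsec:main}

The first theorem is a Neyman--Pearson lemma for merging functions, with hazard rates in place of likelihood ratios.

\begin{theorem}\label{thm:NP}
  Consider the alternative \eqref{eq:frailty}.
  Let $\kappa\ge0$ and $\w\in\Delta_K$ be such that, for each $k$,
  \begin{equation}\label{eq:cut}
    w_k\epsilon\ \text{ maximizes }\ \Lambda_k(t)-\kappa t\ \text{ over }t\in[0,\epsilon].
  \end{equation}
  Then $B_{\w}$ is most powerful among all merging functions in each of the following cases:
  \begin{itemize}
  \item[(a)] $Z\equiv1$ and $\kappa\le1/\epsilon$; this inequality holds whenever the power of $B_{\w}$ is at most $1-1/e$;
  \item[(b)] $Z$ has a decreasing density on $(0,\infty)$.
  \end{itemize}
\end{theorem}

If the $\Lambda_k$ are concave, a pair $(\kappa,\w)$ satisfying \eqref{eq:cut} always exists.
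Take $\w$ maximizing $\sum_k\Lambda_k(w_k\epsilon)$ and let $\kappa$ be the Lagrange multiplier.
Each p-value is then declared significant up to the point where its hazard rate $\Lambda'_k$ falls to $\kappa$.

Case (a) can reach far beyond power $1-1/e$.
Let the p-values be IID with $G_k(t)=t^c$, $c\in(0,1)$, an example considered in \cite{VW}.
The hazard rate $c/(t^{1-c}-t)$ decreases on $(0,\epsilon]$ if $\epsilon^c\le1-c$.
For equal weights, $\kappa\epsilon=Kc\pi/(1-\pi)$ with $\pi:=(\epsilon/K)^c$.
If $K=10$, $c=1/4$, and $\epsilon=0.05$, then $\kappa\epsilon\approx0.91$.
The Bonferroni method has power about $0.95$ in this case, and no merging function has more.

\begin{remark}\label{rem:gap}
  Condition \eqref{eq:cut} is analogous to requiring that a likelihood ratio test have exact size.
  When it cannot be met, the loss is at most the contribution of one p-value.
  Let $Z\equiv1$, let $\hat\Lambda_k$ be the least concave majorant of $\Lambda_k$,
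  and suppose $V:=\max_{\w}\sum_k\hat\Lambda_k(w_k\epsilon)\le1$.
  Replacing $\Lambda_k$ by $\hat\Lambda_k$ makes the p-values stochastically smaller,
  so by Theorem~\ref{thm:NP} every merging function has power at most $1-e^{-V}$.
  Two thresholds lying inside linear pieces of the majorants can be moved in opposite directions until one reaches an endpoint.
  Hence some maximizer has $\hat\Lambda_k(w_k\epsilon)=\Lambda_k(w_k\epsilon)$ for all $k$ but one,
  and its power is at least $1-\exp(-V+\max_k\Lambda_k(\epsilon))$.
\end{remark}

The weights in Theorem~\ref{thm:NP} depend on the alternative; those in the next theorem do not.
Given $\w$, set
\[
  e_k:=w_k\epsilon\,\Lambda'_k(w_k\epsilon),
  \qquad
  \nu_k:=\frac{e_k}{1+e_k},
\]
using left derivatives, with $e_k:=0$ if $w_k=0$.
In the independent case, $\sum_k e_k$ is minus the derivative of $\ln\Prob(B_{\w}>\epsilon)$ with respect to $\ln\epsilon$.

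\begin{theorem}\label{thm:UMP}
  For every merging function $F$ there is $\w\in\Delta_K$, depending only on $F$ and $\epsilon$,
  such that $B_{\w}$ is at least as powerful as $F$ against every alternative \eqref{eq:frailty} of the following kinds:
  \begin{itemize}
  \item[(a)] $Z\equiv1$, all $\Lambda_k$ are concave, and $\sum_k e_k\le1$;
    this inequality holds whenever the power of $B_{\w}$ is at most $1-1/e$;
  \item[(b)] $Z\equiv1$, all $G_k$ are concave on $[0,\epsilon]$, and $\sum_k\nu_k+\max_k\nu_k\le1$;
    this inequality holds whenever the power of $B_{\w}$ is at most $1/2$;
  \item[(c)] $Z$ has a decreasing density and all $\Lambda_k$ are concave.
  \end{itemize}
  If $F$ is symmetric, the weights can be taken equal.
  Thus the ordinary Bonferroni method is uniformly most powerful among symmetric merging functions against all these alternatives.
\end{theorem}

Concavity of $G_k$ is the usual monotone likelihood ratio assumption, and it allows some of the p-values to be uniform.
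Part (b) therefore covers sparse and dense signals alike.
Applying it at all levels shows that, for independent p-values with decreasing densities,
\emph{the Bonferroni p-value, truncated at 1, has the smallest lower median among all symmetric merging functions}.

The restrictions on the power and on the frailty cannot be dropped.

\begin{proposition}\label{prop:sharp}
  Let $\Lambda_k(t)=\lambda t/\epsilon$ for all $k$,
  so that $\kappa\epsilon=\sum_k e_k=\lambda$ and every $B_{\w}$ has power $1-\E e^{-\lambda Z}$.
  \begin{itemize}
  \item[(a)] If $Z\equiv1$ and $\lambda>1$, the power of a suitable order statistic \eqref{eq:R} tends to 1 as $K\to\infty$.
  \item[(b)] If $Z$ is gamma with shape $\alpha>1$, then for all large $\lambda$, and for $K$ large enough depending on $\lambda$,
    some order statistic \eqref{eq:R} is more powerful than every $B_{\w}$.
  \end{itemize}
\end{proposition}

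In the Clayton family with concave $\Lambda_k$, then, the Bonferroni method is guaranteed to be optimal at every power
exactly when Kendall's tau is at least $1/3$.

\section{Optimal averaging}
\label{sec:averaging}

We now turn to independent alternatives with a large amount of evidence.
Suppose $p_k$ has a density $f_k$ that is decreasing on $(0,\epsilon]$, and that
\[
  L:=\max_k\bigl(-\ln(1-G_k(\epsilon))\bigr)<\infty.
\]
Let $C_k\in[1,e^L]$ be the unique solution of
\begin{equation}\label{eq:C}
  \int_0^\epsilon\min(C_kf_k(t),1/\epsilon)\dd t+C_k(1-G_k(\epsilon))=1.
\end{equation}
Define $h_k(t):=\max(\ln(\epsilon C_kf_k(t)),0)$ for $t\le\epsilon$ and $h_k(t):=0$ for $t>\epsilon$, and set
\[
  \theta:=\frac1\epsilon\sum_{k=1}^K\int_0^\epsilon h_k(t)\dd t,
  \qquad
  I:=\sum_{k=1}^K\ln C_k-\theta\ge0.
\]

\begin{theorem}\label{thm:exponent}
  Every merging function $F$ satisfies
  \[
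    \Prob(F(\p)>\epsilon)\ge\exp\left(-I-\sqrt{2(L+2)I}-L-1\right).
  \]
  If $\theta>0$, there is a merging function $F^*$ that is at most $\epsilon$ whenever $\sum_k h_k(p_k)\ge\theta$,
  and it satisfies $\Prob(F^*(\p)>\epsilon)\le e^{-I}$.
\end{theorem}

For a fixed IID alternative, $I$ is proportional to $K$,
so the theorem gives the exact exponential rate of the smallest possible type II error.
The Bonferroni method has rate zero.
The statistic $\sum_k h_k(p_k)$ is a censored log-likelihood ratio, reminiscent of Huber's robust tests \cite{Huber}.
For $G_k(t)=t^c$ the test is
\[
  \left(\prod_{k=1}^K\min(p_k,t_0)\right)^{1/K}\le t_0e^{-t_0/\epsilon},
\]
where $t_0<\epsilon$ is the point at which $h_k$ reaches zero.
Putting $\epsilon$ in place of $t_0$ would give a truncated form of the geometric mean rule,
with the factor $e$ of \cite{VW}.
For one-sided z-tests, the optimal statistic is a mean of truncated z-scores.

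\section{Choosing the merging function}
\label{sec:choice}

\subsection{Correlated z-tests}

The simulations in \cite{VW} use the model
\begin{equation}\label{eq:Gauss}
  p_k=\Phi\left(\rho N+\sqrt{1-\rho^2}\,N_k-\mu\right),
\end{equation}
where $\Phi$ is the standard normal distribution function, $N,N_1,\dots,N_K$ are IID standard normal, and $\mu\ge0$.
Let $\beta_K$ be the supremum of the power over all symmetric merging functions.

\begin{proposition}\label{prop:Gauss}
  Let $K\to\infty$ in the model \eqref{eq:Gauss}.
  \begin{itemize}
  \item[(a)] If $\rho=0$ and $\mu=a/\sqrt{2\ln K}$ with $a\ge0$, then
    \[
      \beta_K\to
      \begin{cases}
        1-\exp(-\epsilon e^a)&\text{if $a<\ln(1/\epsilon)$}\\
        1&\text{if $a>\ln(1/\epsilon)$}.
      \end{cases}
    \]
    In the first case the Bonferroni method attains $\beta_K$ for all large $K$.
  \item[(b)] If $\rho\in(0,1)$ and $\mu$ are fixed, then
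    \[
      \beta_K\to\max_{f\in(0,1)}\Phi\left(\frac{\mu+\Phi^{-1}(f\epsilon)-\sqrt{1-\rho^2}\,\Phi^{-1}(f)}{\rho}\right).
    \]
    The limit is attained by \eqref{eq:R} with $k=\lceil fK\rceil$ for a maximizing $f$.
  \end{itemize}
\end{proposition}

In (a) the limiting power envelope jumps from $1-1/e$ to 1.

\subsection{A rule of thumb}

The strength of dependence does not by itself determine whether the Bonferroni method should be used.
The method is optimal under the strong dependence of Theorem~\ref{thm:UMP}(c),
whereas its power tends to 0 as $K\to\infty$ in \eqref{eq:Gauss} for any fixed $\rho>0$ and $\mu$.
An average or an order statistic helps when the alternative reliably produces many p-values
in a range where their density exceeds $1/\epsilon$.
When it does not, effort is better spent on choosing the weights.

\section{Directions of further research}
\label{sec:conclusion}

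We have not found the exact optimum for independent alternatives with $\kappa>1/\epsilon$;
Theorem~\ref{thm:exponent} determines only the leading term of the exponent.
It would be interesting to know how the optimal functions $g_k$ pass from indicators to truncated log-likelihood ratios.

Two questions remain at low power.
Can $1/2$ be replaced by $1-1/e$ in Theorem~\ref{thm:UMP}(b) when $F$ is symmetric?
And is the best weighted Bonferroni method most powerful against \emph{every} independent alternative
for which its power is at most $1/2$?
A positive answer would close the gap in Remark~\ref{rem:gap} in that range,
and the example in the proof of Theorem~\ref{thm:half} shows that $1/2$ would be the right constant.

Finally, for Gaussian alternatives with a general covariance matrix we have only Theorem~\ref{thm:half}.
We do not know whether the weighted Bonferroni method is exactly optimal there at low power.

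\appendix
\numberwithin{equation}{section}

\section{Proofs of main results}
\label{app:proofs}

\subsection*{Proof of Lemma~\ref{lem:dual}}

Let $R$ be the closure of $\{F\le\epsilon\}$.
It is a lower set, and $F(\lambda\p)\le\epsilon$ for all $\p\in R$ and $\lambda\in(0,1)$.
Let $\mathbf U$ have uniform marginals.
The vector that equals $\lambda\mathbf U$ with probability $\lambda$, and $(1,\dots,1)$ otherwise, consists of p-variables.
Hence $\lambda\Prob(\mathbf U\in R)\le\epsilon$.
The maximum $c$ of $\Prob(\mathbf U\in R)$ over all such $\mathbf U$, which is attained because $R$ is closed,
is therefore at most $\epsilon$.

The duality theorem \cite{Kellerer}, in the form used in \cite[proof of Theorem~5.1]{VWW}, states that
$c$ is the minimum of $\sum_k\int_0^1g_k$ over nonnegative decreasing $g_k$ with $\sum_kg_k(p_k)\ge1$ on $R$.
Take a minimizer, and truncate each $g_k$ at 1.
If $c>0$ and $\mathbf U$ is a maximizer, then $\Prob(U_k\le t\mid\mathbf U\in R)\le t/c$, and so
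\[
  1\le\sum_k\E(g_k(U_k)\mid\mathbf U\in R)\le\frac1c\sum_k\int_0^cg_k(t)\dd t.
\]
Thus $g_k=0$ on $(c,1]$, which is also clear if $c=0$.
Mixing all $g_k$ with the indicator of $[0,\epsilon]$ in a suitable common proportion makes the total integral equal to $\epsilon$.
If $F$ is symmetric, averaging over permutations allows us to replace each $g_k$ by $\frac1K\sum_jg_j$.

For the converse, set $F(\p):=\min(1,\inf\{s>0:\sum_kg_k(\epsilon p_k/s)\ge1\})$.
For p-variables the sum has expectation at most $s$, so $F$ is a merging function by Markov's inequality.

\subsection*{Proof of Theorem~\ref{thm:half}}

\textsc{Items and costs.}
Take $g_k$ from Lemma~\ref{lem:dual}, and let
\[
  \tau_k(u):=\sup\{t:g_k(t)>u\}\in[0,\epsilon],\qquad u\in(0,1),
\]
with $\sup\emptyset:=0$.
Then $\int_0^1\tau_k=w_k\epsilon$.
Call a pair $(k,u)$ an \emph{item} of \emph{cost} $\tau_k(u)/\epsilon$, and equip the $K$ copies of $(0,1)$ with Lebesgue measure.
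Sort the items by decreasing cost, breaking ties by $k$ and then by $u$.
Up to null sets, this identifies them with the points of $(0,K)$ in a measure-preserving way.
The cost becomes a decreasing function $c:(0,\infty)\to[0,1]$ with $\int_0^\infty c=1$, where $c:=0$ on $[K,\infty)$.

We will select a random finite set of items of total cost at most 1
that meets each fixed set $E\subseteq(0,K)$ of measure at least 1, consisting of items of positive cost,
with probability at least $1/2$.
This gives \eqref{eq:half}, as follows.
Let $W_k$ be the total cost of the selected items with index $k$, and add any unused budget to $W_1$.
Suppose $F(\p)\le\epsilon$.
If some $p_k=0$, there is nothing to prove.
Otherwise, $E:=\{(k,u):u<g_k(p_k)\}$ has measure at least 1, and each of its items satisfies $0<p_k\le\tau_k(u)$.
Selecting any item of $E$ forces $B_{\W}(\p)\le\epsilon$.

\textsc{The selection.}
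Set
\[
  \gamma:=c(2),\qquad s:=\int_2^\infty c,\qquad M:=1-2\gamma.
\]
Since $c\ge\gamma$ on $(0,2)$, we have $M\ge s$.
Select an item $\xi$ uniformly from $(0,2)$.
If $s=0$, then $E\subseteq(0,2)$ up to a null set, and this one item suffices.
Suppose $s>0$, and put
\[
  r(\xi):=\max(1-c(\xi)-\gamma,0)\in[0,M].
\]
If $r(\xi)>0$, divide $(2,\infty)$ into consecutive intervals of length $s/r(\xi)$,
and independently select a uniform point from each, ignoring points beyond $K$.
The first of these points costs at most $\gamma$.
Each later point costs at most the average of $c$ over the preceding interval
(the grouping device of \cite{FL}).
The total cost is therefore at most $c(\xi)+\gamma+r(\xi)=1$.

\textsc{The hitting probability.}
Let $a$ be the measure of $E\cap(0,2)$.
If $a\ge1$, the item $\xi$ suffices.
Otherwise put $b:=1-a$ and $A:=(0,2)\setminus E$.
Then $A$ has measure $1+b$, and $E\cap(2,\infty)$ has measure at least $b$.
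Given $\xi$, the further points all miss $E$ with probability at most $e^{-br(\xi)/s}$.
So $E$ is met with probability at least
\begin{equation}\label{eq:hit}
  \frac a2+\frac12\int_A\left(1-e^{-br(x)/s}\right)\dd x.
\end{equation}
Since $\int_Ac\le1-s-a\gamma$, we have
\[
  \int_Ar\ge(1+b)(1-\gamma)-(1-s-a\gamma)=bM+s.
\]
Put $y:=bM/s$.
The function $r\mapsto1-e^{-br/s}$ is concave on $[0,M]$ and vanishes at 0,
so the integral in \eqref{eq:hit} is at least
\[
  \frac{bM+s}{M}\,(1-e^{-y})=b\,\frac{(1+y)(1-e^{-y})}{y}\ge b.
\]
The last step is the inequality $1+y\le e^y$.
Hence \eqref{eq:hit} is at least $(a+b)/2=1/2$.

\textsc{Power.}
Let $\bar\W$ be the average of $n$ independent copies of $\W$, independent of $\p$.
If any copy rejects at level $\epsilon$, then $B_{\bar\W}(\p)\le n\epsilon$.
So \eqref{eq:half-power} holds on average over $\w=\bar\W$, and therefore for some $\w$.

\textsc{Sharpness.}
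Let $K=2j-1$, and let the p-values be IID, equal to $j\epsilon/K$ with probability $q>1/2$ and to 1 otherwise.
The power of $\frac Kjp_{(j)}$ tends to 1 as $K\to\infty$.
At most one weight can reach $j/K>1/2$, so every $B_{\w}$ has power at most $q$.
Now let $q\downarrow1/2$.

\subsection*{Proof of Lemma~\ref{lem:Poisson}}

\textsc{Part (a).}
Let $\Pi$ be the jump measure of $S:=S_\lambda$, so that $\int x\,\Pi(\mathrm dx)=\lambda$.
We use the standard identity $\E[Sf(S)]=\int x\E f(S+x)\,\Pi(\mathrm dx)$.
Put $Y:=1-S$ and, for $\theta\ge0$,
\[
  H(\theta):=\E[e^{\theta Y};Y>0],\qquad M(\theta):=\E e^{\theta Y}.
\]
Then $H(0)=\Prob(S<1)>0$, and the identity gives
\begin{align*}
  H'(\theta)&=H(\theta)-\int x\E[e^{\theta(Y-x)};Y>x]\,\Pi(\mathrm dx),\\
  \frac{M'(\theta)}{M(\theta)}&=1-\int xe^{-\theta x}\,\Pi(\mathrm dx).
\end{align*}
Therefore
\[
  D(\theta):=H'(\theta)-\frac{M'(\theta)}{M(\theta)}H(\theta)=\int x\E[e^{\theta(Y-x)};0<Y\le x]\,\Pi(\mathrm dx),
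\]
which is nonnegative and decreasing in $\theta$.
Let $m:=\E(Y\mid Y>0)\in(0,1]$.
Then $D(0)=H(0)(m-1+\lambda)$, and $H(\theta)\ge H(0)e^{\theta m}$ by Jensen's inequality.
Thus
\[
  \frac{\mathrm d}{\mathrm d\theta}\ln\frac{H(\theta)}{M(\theta)}=\frac{D(\theta)}{H(\theta)}\le(m-1+\lambda)e^{-\theta m}.
\]
As $\theta\to\infty$ we have $H/M\to1$, because $0\le M-H\le1$ and $H\to\infty$.
Integrating over $(0,\infty)$, and using $m\le1$ and $\lambda\le1$, we obtain
\[
  -\ln\Prob(S<1)\le1-\frac{1-\lambda}{m}\le\lambda.
\]

\textsc{Part (b).}
Let $T:=\inf\{\lambda:S_\lambda\ge1\}$ and
\[
  u(x):=\E\min(T,x)=\int_0^x\Prob(S_\lambda<1)\dd\lambda.
\]
Optional stopping of the martingale $S_\lambda-\lambda$ gives
\[
  u(x)=\E S_{\min(T,x)}\ge\Prob(T\le x)=1-u'(x).
\]
Hence $u(x)\ge1-e^{-x}$.
This is the claim when $\phi$ is the indicator of $(0,x)$, and a general $\phi$ is a mixture of such indicators.

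\subsection*{Proof of Theorem~\ref{thm:NP}}

The following lemma will also be used for Theorem~\ref{thm:UMP}.

\begin{lemma}\label{lem:master}
  Let $F$, $g_k$, and $\w$ be as in Lemma~\ref{lem:dual}, and consider the alternative \eqref{eq:frailty}.
  Suppose $a_k,b_k\ge0$ satisfy $\Lambda_k(t)\le a_k+b_kt$ for $t\in[0,\epsilon]$;
  if $w_k=0$, this is required only at $t=0$.
  Put $a:=\sum_ka_k$ and $b:=\epsilon\sum_kb_kw_k$.
  If $Z\equiv1$ and $b\le1$, or if $Z$ has a decreasing density, then
  \[
    \Prob(F(\p)>\epsilon)\ge\E e^{-(a+b)Z}.
  \]
\end{lemma}

\begin{proof}
  Condition on $Z=z$.
  Independently for each $k$, let $\tilde p_k$ be 0 with probability $1-e^{-za_k}$,
  and otherwise the first point of a Poisson process of rate $zb_k$ on $(0,\infty)$
  (with $\tilde p_k=\infty$ and $g_k(\infty):=0$ if there is no point).
  Each set $\{g_k>u\}$, $u\ge0$, is an initial segment of $[0,\epsilon]$, and it is contained in $\{0\}$ if $w_k=0$.
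  Hence $g_k(p_k)$ is stochastically at most $g_k(\tilde p_k)$.

  With probability $e^{-za}$ no $\tilde p_k$ is 0.
  On this event, $\sum_kg_k(\tilde p_k)$ is at most the sum, over $k$, of the values of $g_k$ at \emph{all} points of the $k$th process.
  If $b=0$, this sum vanishes and the claim follows.
  If $b>0$, it is distributed as $S_{bz}$ for a process as in Lemma~\ref{lem:Poisson} that does not depend on $z$.
  By \eqref{eq:dual},
  \[
    \Prob(F(\p)>\epsilon\mid Z=z)\ge e^{-az}\Prob(S_{bz}<1).
  \]
  If $Z\equiv1$, apply Lemma~\ref{lem:Poisson}(a).
  If $Z$ has a decreasing density $\psi$, apply Lemma~\ref{lem:Poisson}(b)
  with $\phi(\lambda):=e^{-a\lambda/b}\psi(\lambda/b)/b$.
\end{proof}

Let $t_1,\dots,t_K$ be the thresholds in \eqref{eq:cut}, so that $\sum_kt_k=\epsilon$.
Set $b_k:=\kappa$ and $a_k:=\Lambda_k(t_k)-\kappa t_k$.
By \eqref{eq:cut}, $a_k\ge\Lambda_k(0)\ge0$ and $\Lambda_k(t)\le a_k+b_kt$ on $[0,\epsilon]$.
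Whatever weights Lemma~\ref{lem:dual} assigns to $F$, we have
\[
  b=\kappa\epsilon,\qquad a+b=\sum_k\Lambda_k(t_k).
\]
Thus $\E e^{-(a+b)Z}$ is the type II error of the Bonferroni method with thresholds $t_k$,
and Lemma~\ref{lem:master} proves its optimality in both cases.
If $Z\equiv1$ and its power is at most $1-1/e$, then $\kappa\epsilon\le a+b\le1$.

\subsection*{Proof of Theorem~\ref{thm:UMP}}

Take $g_k$ and $\w$ from Lemma~\ref{lem:dual}, and put $t_k:=w_k\epsilon$.

\textsc{Parts (a) and (c).}
If $t_k>0$, let $a_k+b_kt$ be the tangent to $\Lambda_k$ at $t_k$ with slope $\Lambda'_k(t_k)$.
If $t_k=0$, let $a_k:=\Lambda_k(0)$ and $b_k:=0$.
By concavity the assumptions of Lemma~\ref{lem:master} hold, with $b=\sum_ke_k$ and $a+b=\sum_k\Lambda_k(t_k)$.
The lemma gives $\Prob(F>\epsilon)\ge\Prob(B_{\w}>\epsilon)$.
The claim about power $1-1/e$ follows from $b\le a+b$.

\textsc{Part (b).}
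We use Ling's theorem \cite[Theorem~1.1]{Ling}.
It states that independent nonnegative random variables $X_k$ with means $\nu_1\le\dots\le\nu_K$ and $\sum_k\nu_k<1$ satisfy
\begin{equation}\label{eq:Ling}
  \Prob\Bigl(\sum_kX_k<1\Bigr)\ge\min_{1\le i\le K}q_i,
  \quad
  q_i:=\prod_{j\ge i}\Bigl(1-\frac{\nu_j}{D_i}\Bigr),
  \quad
  D_i:=1-\sum_{j<i}\nu_j.
\end{equation}
Adding constants shows that it is enough to have $\E X_k\le\nu_k$.
Order our $\nu_k$ increasingly.
The assumption $\sum_k\nu_k+\nu_K\le1$ implies $\sum_k\nu_k<1$, and also that the minimum in \eqref{eq:Ling} is $q_1$.
Indeed, with $D:=D_{i+1}$, the function
\[
  q(s):=\frac{D}{D+s}\prod_{j>i}\Bigl(1-\frac{\nu_j}{D+s}\Bigr)
\]
has $q(0)=q_{i+1}$ and $q(\nu_i)=q_i$, and
\[
  (D+s)\frac{q'(s)}{q(s)}=\sum_{j>i}\frac{\nu_j}{D+s-\nu_j}-1\le0,
\]
because $D-\nu_j\ge\sum_{l>i}\nu_l$.

Define $a_k$ by $(1-a_k)(1-\nu_k)=1-G_k(t_k)$.
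For $t_k>0$, the tangent to $G_k$ at $t_k$ is $a_k+(1-a_k)\nu_kt/t_k$; in particular, $a_k\ge0$.
Let $\tilde p_k$ be 0 with probability $a_k$, and otherwise uniform on $[0,t_k/\nu_k]$ (or equal to 1 if $\nu_k=0$).
As in Lemma~\ref{lem:master}, $g_k(p_k)$ is stochastically at most $g_k(\tilde p_k)$.
Given $\tilde p_k\ne0$, the latter has mean at most $\nu_k$.
By \eqref{eq:Ling},
\[
  \Prob(F(\p)>\epsilon)\ge\prod_k(1-a_k)\prod_k(1-\nu_k)=\Prob(B_{\w}(\p)>\epsilon).
\]
Finally, if the power of $B_{\w}$ is at most $1/2$, then $\prod_k(1-\nu_k)\ge1/2$, and so
\[
  \sum_{k<K}\nu_k\le\ln(2(1-\nu_K))\le1-2\nu_K.
\]

\subsection*{Proof of Proposition~\ref{prop:sharp}}

Fix $f\in(0,1)$ and use \eqref{eq:R} with $k=\lceil fK\rceil$.
Given $Z$, the fraction of p-values not exceeding $k\epsilon/K$ tends to $1-e^{-\lambda fZ}$.
This exceeds $f$ when $Z>z_f:=-\ln(1-f)/(\lambda f)$.
So the upper limit of the type II error is at most $\Prob(Z\le z_f)$, and $z_f\downarrow1/\lambda$ as $f\downarrow0$.
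This proves (a).

In (b) we may assume that $Z$ has unit scale.
Since $\Gamma(\alpha+1)>1$, for all large $\lambda$ we have
\[
  \Prob(Z\le1/\lambda)\le\frac{\lambda^{-\alpha}}{\Gamma(\alpha+1)}<(1+\lambda)^{-\alpha}=\E e^{-\lambda Z}.
\]
It remains to take $f$ small and then $K$ large.

\subsection*{Proof of Theorem~\ref{thm:exponent}}

Put $\ell_k:=\ln C_k-h_k(p_k)$.
Let $Q_k$ be the measure with density $e^{\ell_k}$ with respect to the distribution of $p_k$.
It has Lebesgue density $\min(C_kf_k,1/\epsilon)$ on $[0,\epsilon]$, and by \eqref{eq:C} it is a probability measure.
That density equals $1/\epsilon$ wherever $h_k>0$.
Hence the Kullback--Leibler divergence $I_k:=\E_{Q_k}\ell_k\ge0$ equals $\ln C_k-\frac1\epsilon\int_0^\epsilon h_k$,
and $I=\sum_kI_k$.

For p-variables $P_k$ we have $\E\sum_kh_k(P_k)\le\epsilon\theta$.
The construction at the end of the proof of Lemma~\ref{lem:dual}, applied to $h_k/\theta$, therefore gives $F^*$.
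Under the alternative $\E e^{-h_k(p_k)}=1/C_k$, so
\[
  \Prob\Bigl(\sum_kh_k(p_k)<\theta\Bigr)\le e^\theta\prod_k\frac1{C_k}=e^{-I}.
\]

Now let $F$ be any merging function, with $g_k$ and $\w$ from Lemma~\ref{lem:dual}.
Let $w_j$ be the largest weight, and set
\[
  Q:=\prod_{k\ne j}Q_k,\qquad\ell:=\sum_{k\ne j}\ell_k,\qquad A:=\Bigl\{\sum_{k\ne j}g_k(p_k)<1\Bigr\}.
\]
The sharp form of Feige's inequality \cite{Fu,Ling} states that a sum $S$ of independent nonnegative random variables
with means at most 1 satisfies $\Prob(S<\E S+1)\ge1/e$.
Since $\E_{Q_k}g_k\le w_k\le w_j$, applying it to the variables $g_k(p_k)/w_j$, $k\ne j$, gives $Q(A)\ge1/e$.
By \eqref{eq:dual} and Jensen's inequality,
\[
  \Prob(F(\p)>\epsilon)\ge\Prob(p_j>\epsilon)\Prob(A)\ge e^{-L}\E_Q[e^{-\ell};A]\ge\exp\bigl(-L-1-\E_Q(\ell\mid A)\bigr).
\]
By the Cauchy--Schwarz inequality,
\[
  \E_Q(\ell\mid A)\le\E_Q\ell+\sqrt{\frac{1-Q(A)}{Q(A)}\Var_Q\ell}\le I+\sqrt{2\Var_Q\ell}.
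\]
We have $x^2\le(2+\max(x,0))(e^{-x}-1+x)$ for all real $x$.
Since $\ell_k\le L$ and $\E_{Q_k}e^{-\ell_k}=1$, this gives $\E_{Q_k}\ell_k^2\le(L+2)I_k$.
Hence $\Var_Q\ell\le(L+2)I$, which completes the proof.

\subsection*{Proof of Proposition~\ref{prop:Gauss}}

\textsc{Part (a).}
The common distribution function $G(t)=\Phi(\Phi^{-1}(t)+\mu)$ is concave.
The normal tail asymptotics give $KG(j\epsilon/K)\to j\lambda$ for each fixed $j$, where $\lambda:=\epsilon e^a$.
For equal weights, $\nu_k\le G(\epsilon/K)$.
If $\lambda<1$, Theorem~\ref{thm:UMP}(b) therefore applies for all large $K$,
and the power of the Bonferroni method tends to $1-e^{-\lambda}$.
If $\lambda>1$, the power of $\frac Kjp_{(j)}$ tends to the probability that a Poisson variable with mean $j\lambda$ is at least $j$.
This probability tends to 1 as $j\to\infty$.

\textsc{Part (b).}
Let $z(f)$ be the argument of $\Phi$ in the statement.
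It is continuous and tends to $-\infty$ at both ends of $(0,1)$, so it has a maximum $z^*$.
Given $N=z$, the p-values are IID with distribution function
\[
  G_z(t)=\Phi\left(\frac{\Phi^{-1}(t)+\mu-\rho z}{\sqrt{1-\rho^2}}\right),
\]
and $G_z(f\epsilon)-f$ has the sign of $z(f)-z$.
By the law of large numbers, the power of \eqref{eq:R} with $k=\lceil fK\rceil$ tends to $\Phi(z(f))$.

For the upper bound, fix $z>z^*$ and put $r(\eta):=\epsilon\sup_{0<t\le\eta}G_z(t)/t$.
We have $G_z(t)<t/\epsilon$ on $(0,\epsilon]$ and $G_z(t)/t\to0$ as $t\to0$.
Hence $r(\epsilon)<1$, and $r(\eta)\to0$ as $\eta\to0$.
For a symmetric merging function, let $g$ be the common function in Lemma~\ref{lem:dual}, and put $S:=\sum_kg(p_k)$.
Since $g$ is decreasing with integral $\epsilon/K$, for $\eta\in(0,\epsilon]$ we have
\[
  K\E[g(p_1);p_1\le\eta\mid N=z]\le r(\eta),
  \qquad
  g\le\frac{\epsilon}{K\eta}\ \text{ on }(\eta,1].
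\]
Together with $g\le1$, this gives
\[
  \E(S\mid N=z)\le r(\epsilon)<1,
  \qquad
  \Var(S\mid N=z)\le r(\eta)+\frac{\epsilon}{K\eta}.
\]
By Chebyshev's inequality, $\Prob(S\ge1\mid N=z)\to0$ uniformly in $g$.
Dominated convergence now gives $\limsup_K\beta_K\le\Phi(z^*)$.

\end{document}
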